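\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Logarithmic stabilization of an acoustic system in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the acoustic system with an arbitrary nonzero, bounded, nonnegative Brinkman damping. Solutions approach an incompressible damped flow at the rate $1/\ln t$ in every planar Lipschitz domain and in every $C^1$ domain. In every Lipschitz domain they do so at a rate which is a power of $1/\ln t$. In each dimension $d\ge3$ we construct a Lipschitz domain where the rate $1/\ln t$ fails. We also characterize the dampings for which the flow can be replaced by a stationary state. The proofs rest on a Carleman estimate at a rough Neumann boundary and on a cascade of surface waves.
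\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set which is locally the epigraph of a Lipschitz function, with outer normal $n$. This paper is about the system
\begin{equation}\label{sys}
\begin{cases}
u_t+\nabla r+bu=0,\quad r_t+\div u=0&\text{in }\Omega\times\R^+,\\
u\cdot n=0&\text{on }\partial\Omega\times\R^+,\\
(u,r)|_{t=0}=Z^0=(u^0,r^0).
\end{cases}
\end{equation}
Our only standing assumption on the damping is
\begin{equation}\label{hb}
b\in L^\infty(\Omega),\qquad b\ge0,\qquad |\{b>0\}|>0.
\end{equation}
We write $\|\cdot\|$ for $L^2$ norms. Let $H$ be the space of pairs $(u,r)\in L^2(\Omega)^{d+1}$ with $\int_\Omega r=0$. The operator $\A(u,r)=(\nabla r,\div u)$, defined when $r\in H^1$, $\div u\in L^2$ and $u\cdot n=0$, is skew-adjoint on $H$. Problem \eqref{sys} is solved by the contraction semigroup $S(t)$ generated by
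\[
\A_d(u,r)=-\A(u,r)-(bu,0).
\]
Let $P_E$ be the orthogonal projection onto $E=\ker\A_d$.

For smooth $\Omega$, Ammari, Feireisl and Nicaise \cite{AFN} proved that $S(t)Z^0\to P_EZ^0$. Ammari, Hassine and Robbiano \cite{AHR} assumed that $b$ is bounded below on some open set. They proved the resolvent bound $Ce^{C|\mu|}$ at $i\mu$, $|\mu|\ge1$, and stated as their main theorem that
\begin{equation}\label{AHR}
\|S(t)Z^0-P_EZ^0\|\le \frac{C\,\|\A_dZ^0\|}{\ln(3+t)}.
\end{equation}
The step from the resolvent bound to \eqref{AHR} requires a bounded inverse of $\A_d$ on $E^\perp$, and there may be none. Suppose that $b$ is continuous and vanishes somewhere in $\Omega$. A divergence-free field $v$ supported in $\{0<b<\eps\}$ gives $Z^0=(v,0)\perp E$ and $\|\A_dZ^0\|\le\eps\|Z^0\|$. Thus \eqref{AHR} fails at $t=0$. We shall give a form of \eqref{AHR} which holds for every $b$, and then ask how rough $\Omega$ may be.

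For the scalar wave equation, logarithmic decay is due to Lebeau \cite{Le}, Lebeau and Robbiano \cite{LR}, and Burq \cite{Bu}; see also \cite{BD}. The strongest version we know is that of Burq and Moyano \cite{BM}, who allow dampings as in \eqref{hb} and $W^{2,\infty}$ boundaries. For the Dirichlet condition, the underlying spectral inequality holds in locally star-shaped Lipschitz domains \cite{AEWZ}. System \eqref{sys} leads to the Neumann condition, for which the only quantitative unique continuation result below $W^{2,\infty}$ known to us is that of Cai, Zhu and Zhuge \cite{CZZ}, in planar $C^{1,\alpha}$ domains. Waurick \cite{Wa} treats abstract systems of the same structure. He identifies a closed range condition at frequency zero and obtains semi-uniform stability, without an explicit rate.

We show that the logarithmic rate holds in all Lipschitz domains if and only if $d=2$, and that it holds in all $C^1$ domains for every $d$. Section \ref{s2} contains the statements. Section \ref{s3} is devoted to the Carleman estimate and Section \ref{s4} to the decay results. The counterexample occupies Section \ref{s5}.

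\section{Preliminaries and main results}\label{s2}

Let $V$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^d$, and let $\PP$ be the projection onto $V$. The operator $\T=\PP b\PP$ is bounded and nonnegative on $V$. The semigroup $e^{-t\T}$ solves the incompressible problem
\[
v_t+\nabla p+bv=0,\qquad \div v=0,\qquad v\cdot n=0.
\]
Since $\operatorname{Re}(\A_dZ,Z)=-\|\sqrt b\,u\|^2$, we have
\[
E=\ker\T\times\{0\},\qquad \ker\T=\{v\in V:bv=0\}.
\]
We put $\|Z\|_N=\sum_{j\le N}\|\A_d^jZ\|$.

\begin{prop}\label{res}
There is $K=K(\Omega)\ge1$ such that, for every $b$ satisfying \eqref{hb},
\[
\|(\A_d-i\mu)^{-1}\|\le C\big(|\mu|^{-1}+e^{C|\mu|^K}\big),\qquad\mu\in\R\setminus\{0\}.
\]
One can take $K=1$ in each of the following cases:
\begin{enumerate}
\item $d=2$;
\item $\partial\Omega$ is locally a graph with Lipschitz constant at most $\ell_d$, where $\ell_d>0$ depends only on $d$. This includes all $C^1$ domains.
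\end{enumerate}
\end{prop}

\begin{thm}\label{decay}
Assume \eqref{hb} and let $K$ be as above. For every integer $N\ge1$ there is $C$ such that, for $Z^0\in\mathcal D(\A_d^N)$ and $t\ge0$,
\[
\big\|S(t)Z^0-(e^{-t\T}\PP u^0,0)\big\|\le\frac{C\,\|Z^0\|_N}{\ln^{N/K}(3+t)}.
\]
\end{thm}

In particular the pressure and the gradient part of the velocity always decay at this rate. The next result says exactly when \eqref{AHR} survives.

\begin{thm}\label{iff}
Assume \eqref{hb} and let $\Omega_0=\{b=0\}$. The following are equivalent.
\begin{enumerate}
\item $\|S(t)Z^0-P_EZ^0\|\le C\ln^{-1/K}(3+t)\,\|\A_dZ^0\|$ on $\mathcal D(\A)$.
\item $\|S(t)Z^0-P_EZ^0\|\le\eps(t)\|Z^0\|_1$ on $\mathcal D(\A)$, for some $\eps(t)\to0$.
\item $b\ge c>0$ a.e.\ outside $\Omega_0$, and $\{\nabla p|_{\Omega_0}:p\in H^1(\Omega)\}$ is closed in $L^2(\Omega_0)^d$.
\end{enumerate}
\end{thm}

The closedness in (3) holds, for instance, if $\Omega_0$ is a Lipschitz domain up to a null set. Finally, $K=1$ is not always possible.

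\begin{thm}\label{cex}
For every $d\ge3$ there is a bounded Lipschitz domain $\Omega\subset\R^d$ such that, for every $b$ satisfying \eqref{hb} with compact support in $\Omega$,
\[
\limsup_{\mu\to\infty}\mu^{-1}\ln\|(\A_d-i\mu)^{-1}\|=\infty,
\]
and some solution with $Z^0\in\mathcal D(\A)$ satisfies $\limsup_{t\to\infty}\|r(t)\|\ln t=\infty$.
\end{thm}

We do not determine the best exponent $K$ for this domain.

\section{Carleman estimates}\label{s3}

We write $L=\Delta+\mu^2$, with $\mu\ge0$. Propagation of smallness will be expressed by inequalities of the form
\[
X\le e^{C\tau}Y+e^{-\tau}Z\qquad\text{for all }\tau\ge\tau_0.
\]
Such inequalities can be chained. Each link multiplies $\tau$ by a constant.

\subsection{Local estimate away from the boundary}

We use the following result of Vessella \cite{Ve}; see also \cite{AEWZ}. Let $g$ satisfy $|\partial^\gamma g|\le M\gamma!\,c^{-|\gamma|}$ on $B_{2R}$, and let $\omega\subset B_R$ have measure at least $c$. Then
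\begin{equation}\label{Ves}
\|g\|_{L^\infty(B_R)}\le C\|g\|_{L^1(\omega)}^\beta M^{1-\beta},
\end{equation}
where $C$ and $\beta\in(0,1)$ depend only on $c$, $R$ and the dimension.

\begin{lem}\label{int}
Let $w\in H^1(B_8)$ with $Lw\in L^2$, and let $\omega\subset B_1$ with $|\omega|\ge c$. For $\tau\ge1+\mu$,
\[
\|w\|_{H^1(B_2)}\le e^{C\tau}\big(\|w\|_{L^2(\omega)}+\|Lw\|\big)+e^{-\tau}\|w\|,\qquad C=C(c,d).
\]
If $\mu\ge c$, one may replace $\|w\|_{L^2(\omega)}$ by $\|\nabla w\|_{L^2(\omega)}$. If $w$ is even across a hyperplane through $0$, one may take for $\omega$ a subset of this hyperplane of area at least $c$.
\end{lem}

\begin{proof}
As in \cite{Ha}, expand $e^{-x_1}1_{B_8}Lw$ on $(-4\pi,4\pi)^d$ in the exponentials $e^{i\xi\cdot x}$, $\xi\in\frac14\mathbb Z^d+\frac18e_1$. Since $|1+\mu^2-|\xi|^2+2i\xi_1|\ge\frac14$, we obtain $w_1$ with $Lw_1=Lw$ and $\|w_1\|_{H^1}\le C(1+\mu)\|Lw\|$. If $w$ is even we symmetrize $w_1$.

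Let $g=w-w_1$. The function $e^{\mu x_0}g(x)$ is harmonic in $d+1$ variables. Hence $g$ and $\nabla g$ satisfy the hypothesis of \eqref{Ves} on $B_6$, with $M=e^{C(1+\mu)}\|g\|$. Interpolation gives
\[
\|g\|_{H^1(B_2)}\le C\|g\|_{L^2(\omega)}^{\beta'}M^{1-\beta'},
\]
and Young's inequality yields the first assertion. For the second, apply \eqref{Ves} to $\nabla g$ and use $g=-\mu^{-2}\Delta g$. For the third, apply \eqref{Ves} in the hyperplane, where the normal derivative of $g$ vanishes. The H\"older stability of the Cauchy problem for harmonic functions \cite{ARRV} then carries the estimate to a ball, and the first assertion applies.
\end{proof}

\subsection{Local Carleman estimate at the boundary}

Fix $\ell\ge1$. Let $h$ be $\ell$-Lipschitz on $\R^{d-1}$ with $h(0)=0$, and set
\[
\Omega_h=\{x_d>h(x')\},\qquad Q=\{|x'|<1,\ |x_d|<\ell+2\},\qquad\varphi=e^{x_d}-\kappa|x'|^2.
\]

\begin{thm}\label{carl}
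There are $\kappa_0,\eps_0\in(0,1)$ and $C$, depending only on $d$ and $\ell$, with the following property. Let $0\le\kappa\le\kappa_0$ and $\tau\ge(1+\mu)/\eps_0$. If $d\ge3$, assume that
\begin{equation}\label{flat}
\parbox{0.8\textwidth}{on each ball of radius $1/(\eps_0\tau)$ centered in $\{|x'|\le2\}$, the function $h$ differs from an affine function by at most $\eps_0/\tau$.}
\end{equation}
Let $w\in H^1(\Omega_h)$ vanish outside a compact subset of $Q$ and satisfy
\begin{equation}\label{weak}
\int_{\Omega_h}\nabla w\cdot\nabla\zeta-\mu^2w\zeta=\int_{\Omega_h}G\cdot\nabla\zeta-F\zeta,\qquad\zeta\in C_c^\infty(\R^d).
\end{equation}
Then $\tau^{3/2}\|e^{\tau\varphi}w\|+\tau^{1/2}\|e^{\tau\varphi}\nabla w\|\le C\mathcal R$, where
\[
\mathcal R=\|e^{\tau\varphi}F\|+\|e^{\tau\varphi}\div G\|+\tau\|e^{\tau\varphi}G\|.
\]
\end{thm}

In the proof, a Liouville theorem takes the place of the Lopatinskii condition.

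\begin{lem}\label{liou}
Let $e=(e',e_d)$ with $e_d>0$ and $|e'|\le e_d/(2\ell)$. Assume that $d=2$ or that $h$ is affine. If $w$ is a weak solution of $\Delta w=0$, $\partial_nw=0$ in $\Omega_h$ and $\langle x\rangle^{-d}e^{e\cdot x}w\in L^2(\Omega_h)$, then $w=0$.
\end{lem}

\begin{proof}
Suppose that $\Omega_h=\{x\cdot\nu>0\}$, and write $e=e_T+a\nu$ with $e_T\perp\nu$. Then $a>0$. Extend $w$ evenly. The function $v=e^{e_T\cdot x}w$ is tempered and solves $(\nabla-e_T)^2v=0$, so $\hat v$ is supported in $\{|\xi|=|e_T|\}$. Integrate $v$ against a Schwartz function of the tangential variables. The resulting function of $x\cdot\nu$ decays exponentially and has a compactly supported Fourier transform, so it vanishes. Hence $v=0$.

Now let $d=2$ and $w$ be real. After a rotation $e=(0,a)$, and the domain is still a Lipschitz epigraph. Let $g$ map the upper half-plane conformally onto it, with $g(\infty)=\infty$. The function $w\circ g$ satisfies the weak Neumann condition, so it extends evenly to a harmonic function on $\mathbb C$. Thus $f=\partial_z(w\circ g)$ is entire and $|f(\bar z)|=|f(z)|$.

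By Caccioppoli's inequality and the mean value property,
\[
|\nabla w(x)|\le C\big(1+\dist(x,\partial\Omega_h)^{-1}\big)\langle x\rangle^2e^{-ax_2}.
\]
Koebe's theorems give $|g'(z)|\operatorname{Im}z\le2\dist(g(z),\partial\Omega_h)$, and $|g|+|g'|\le C(R/\sin\theta)^C$ at $z=Re^{i\theta}$, $R\ge2$. Therefore
\[
\int_0^\pi\ln|f(Re^{i\theta})|\,d\theta\le C\ln R-aI(R),\qquad I(R)=\int_0^\pi\operatorname{Im}g(Re^{i\theta})\,d\theta.
\]
Cauchy's theorem for $g(z)/z$ on a half-annulus gives
\[
I(R)-I(1)=\int_1^R\operatorname{Re}\big(g(s)-g(-s)\big)\frac{ds}s.
\]
As $\operatorname{Re}g(\pm s)\to\pm\infty$, we get $I(R)/\ln R\to\infty$. So the circular means of $\ln|f|$ tend to $-\infty$, which forces $f=0$. Then $w$ is constant, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
We may assume that all functions are real. Choose $\kappa_0$ so small that $|\nabla'\varphi|\le\partial_d\varphi/(2\ell)$ on $2Q$. Put
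\[
v=e^{\tau\varphi}w,\qquad X=\nabla\varphi\cdot\nabla,\qquad t=\tau(x_d-h(x')),
\]
\[
\mathcal N=\tau\|v\|_{L^2(t<1)}+\|\nabla v\|_{L^2(t<1)}.
\]
The constants in the first two steps do not depend on $\eps_0$, provided that it is small.

\emph{Step 1: the interior.} Write $e^{\tau\varphi}Le^{-\tau\varphi}=Q_2+Q_1$, with $Q_2=\Delta+\tau^2|\nabla\varphi|^2+\mu^2$ and $Q_1=-2\tau X-\tau\Delta\varphi$. For $f\in H^2$ compactly supported in $Q$,
\begin{multline*}
\|(Q_2+Q_1)f\|^2=\|Q_2f\|^2+\|Q_1f\|^2\\
+\int4\tau\varphi''(\nabla f,\nabla f)+\big(4\tau^3\varphi''(\nabla\varphi,\nabla\varphi)-\tau\Delta^2\varphi\big)f^2.
\end{multline*}
We have $\varphi''\ge-2\kappa$, $\varphi''(\nabla\varphi,\nabla\varphi)\ge c$ and $\|\nabla f\|^2\le C\tau^2\|f\|^2+\|Q_2f\|\|f\|$. For small $\kappa_0$ and large $\tau$ it follows that
\[
\tau^{3/2}\|f\|+\tau^{1/2}\|\nabla f\|+\tau\|Xf\|\le C\|(Q_2+Q_1)f\|.
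\]
Take $f=\chi v$, where $\chi=0$ for $t<\frac14$, $\chi=1$ for $t>1$, and $|\partial^\gamma\chi|\le C\tau^{|\gamma|}$. This gives
\begin{equation}\label{c1}
\tau^{3/2}\|v\|+\tau^{1/2}\|\nabla v\|+\tau\|Xv\|\le C(\mathcal R+\tau\mathcal N).
\end{equation}

\emph{Step 2: a Hardy inequality.} We have $c\tau\le Xt\le C\tau$ on $Q$. Expanding $\int\div(\min(t,1/t)\,v^2\nabla\varphi)=0$ gives
\[
\tau\|v/(1+t)\|\le C\big(\tau\|v\|_{L^2(t<1)}+\|Xv\|+\|v\|\big).
\]
By \eqref{c1},
\begin{equation}\label{c2}
\tau\|v/(1+t)\|\le C(\mathcal N+\mathcal R/\tau).
\end{equation}

\emph{Step 3: the boundary layer.} Let $y=(y',h(y'))$ with $y'\in\tau^{-1}\mathbb Z^{d-1}$ and $|y'|\le2$. Fix $\varrho=\varrho(d,\ell)$ so that the balls $B_{\varrho/\tau}(y)$ cover $Q\cap\{0<t<1\}$. Let $\tilde v,\tilde F,\tilde G$ be the functions $v$, $\tau^{-2}e^{\tau\varphi}F$, $\tau^{-1}e^{\tau\varphi}G$ evaluated at $y+x/\tau$. We claim that, given $\eps>0$, for $\eps_0$ small enough
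\begin{equation}\label{c3}
\|\tilde v\|_{H^1(B_\varrho)}\le\eps_0^{-1}\|(\tilde F,\tilde G)\|_{L^2(B_{1/\eps_0})}+\eps\|\langle x\rangle^{-d}\tilde v\|,
\end{equation}
the norms being taken in the rescaled domain.

Otherwise there are counterexamples with $\eps_0=1/j$, normalized so that the left side is $1$. Along a subsequence, the rescaled graphs converge locally uniformly to an $\ell$-Lipschitz graph. If $d\ge3$ the limit is affine, by \eqref{flat}. The weights $\varphi_j=\tau(\varphi(y+x/\tau)-\varphi(y))$ converge in $C^1_{\rm loc}$ to $e\cdot x$, with $e$ as in Lemma \ref{liou}.

The functions $w_j=e^{-\varphi_j}\tilde v$ are locally bounded in $L^2$. They satisfy \eqref{weak} with frequency $\mu/\tau\to0$ and with data tending to $0$ in $L^2_{\rm loc}$. By Caccioppoli's inequality they are locally bounded in $H^1$, and $\|w_j\|_{L^2(B_{2\varrho})}\ge c$. Extend them by vertical reflection across the graphs. A subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit is a nonzero harmonic function with the weak Neumann condition, and $\|\langle x\rangle^{-d}e^{e\cdot x}w_\infty\|\le1/\eps$. This contradicts Lemma \ref{liou} and proves \eqref{c3}.

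Square \eqref{c3} and sum over $y$. Since $\sum_y\langle\tau(x-y)\rangle^{-2d}\le C(1+t)^{-2}$, we get
\[
\mathcal N\le C_\eps\mathcal R/\tau+C\eps\tau\|v/(1+t)\|.
\]
For small $\eps$, \eqref{c2} gives $\mathcal N\le C\mathcal R/\tau$, and \eqref{c1} concludes the proof.
\end{proof}

\begin{cor}\label{prop}
Let $\chi\in C_c^\infty(Q)$ equal $1$ near $0$, let $\gamma>0$, and set
\[
\Gamma=\overline{\Omega_h}\cap\supp\nabla\chi\cap\{\varphi\ge\varphi(0)-\gamma\}.
\]
There are $C$ and a neighborhood $W$ of $0$, depending only on $d,\ell,\chi,\gamma$, with the following property. Let $\tau_0\ge C(1+\mu)$, and if $d\ge3$ assume \eqref{flat} for all $\tau\ge\tau_0$. If $w$ satisfies the weak Neumann condition on $\partial\Omega_h\cap Q$, then for $\tau\ge\tau_0$
\[
\|w\|_{H^1(W\cap\Omega_h)}\le e^{C\tau}\big(\|w\|_{H^1(\Gamma)}+\|Lw\|_{L^2(Q\cap\Omega_h)}\big)+e^{-\tau}\|w\|_{H^1(Q\cap\Omega_h)}.
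\]
If $|h|\le\kappa_0/32$ on $\{|x'|\le1\}$, then $\kappa,\chi,\gamma$ can be fixed so that $\Gamma\subset\{x_d\ge\kappa_0/16\}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{carl}, with a fixed multiple of $\tau$, to $\chi w$. Here $F=\chi Lw+\nabla\chi\cdot\nabla w$ and $G=w\nabla\chi$. Choose $W\subset\{\chi=1,\ \varphi>\varphi(0)-\gamma/2\}$. For the last assertion take $\kappa=\kappa_0$, $\gamma=\kappa_0/16$, and $\chi=1$ on $\{|x'|\le\frac12,\ |x_d|\le\ell+1\}$. At points of $\overline{\Omega_h}\cap\supp\nabla\chi$ with $x_d\le\kappa_0/16$ we have $\varphi\le1-\kappa_0/8$.
\end{proof}

\section{Logarithmic stability}\label{s4}

\begin{prop}\label{helm}
Let $\omega\subset\Omega$ have positive measure and let $\mu_0>0$. With $K$ as described in Proposition \ref{res}, for $\mu\ge\mu_0$ and $w$ in the domain of the Neumann Laplacian,
\[
\|w\|_{H^1(\Omega)}\le Ce^{C\mu^K}Y,\qquad Y=\|\nabla w\|_{L^2(\omega)}+\|Lw\|.
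\]
\end{prop}

\begin{proof}
Call $x\in\overline\Omega$ \emph{good} if there are a neighborhood $W$ of $x$ and a constant $C$ such that, for all $\mu\ge\mu_0$, all $w$ and all $\tau\ge C(1+\mu)$,
\[
\|w\|_{H^1(W\cap\Omega)}\le e^{C\tau}Y+e^{-\tau}\|w\|_{H^1(\Omega)}.
\]
The good set is relatively open. It contains $\Omega$, by Lemma \ref{int} and chains of balls. If it is all of $\overline\Omega$, compactness gives the result with $K=1$. By Corollary \ref{prop}, the center of a boundary chart is good whenever $\Gamma$ consists of good points.

\emph{Small Lipschitz constant.} Take $\ell=1$ and $\ell_d=\min(\eps_0^2,\kappa_0/32)$. In a dilated chart with Lipschitz constant at most $\ell_d$, \eqref{flat} holds for all $\tau$, and the last assertion of Corollary \ref{prop} gives $\Gamma\subset\Omega$. So the center is good.

\emph{Dimension two.} We first show that every boundary arc contains a good point. Shorten the arc so that it is a graph with $|h'|\le\tan\vartheta$, $\vartheta<\pi/2$, and is small compared with its chart. Suppose that $h(x_0)>\max(h(x_-),h(x_+))$ for some $x_-<x_0<x_+$. Center $Q$ at $(x_0,h(x_0))$ and take $\kappa=0$. Choose $\chi$ so that $\supp\nabla\chi$ meets the boundary only very near the points above $x_\pm$. For small $\gamma$ we have $\Gamma\subset\Omega$, so the center is good.

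If there is no such triple, $h$ is monotone on a subinterval. After a rotation, the corresponding subarc is a graph with $|h'|\le\tan(\vartheta/2)$. Repeating this, we either find a triple or reach a subarc with Lipschitz constant at most $\ell_2$. In both cases there is a good point.

Now any boundary point has good points on both sides of it in its chart. Choose $\chi$ so that $\supp\nabla\chi$ meets the boundary only near these two points. Then $\Gamma$ consists of good points, and the given point is good.

\emph{General Lipschitz domains.} Let $\eps=c/(1+\mu)$. Every point at distance at least $\eps$ from $\partial\Omega$ is joined to a fixed interior ball by a chain of $O(\ln(2+\mu))$ balls to which Lemma \ref{int} applies after scaling. Each link multiplies $\tau$ by a constant. Summing over $O(\eps^{-d})$ such chains, we find $K=K(\Omega)$ such that, for any fixed $C'$,
\[
\|w\|_{L^2(\dist>\eps)}\le e^{C(1+\mu)^K}Y+e^{-C'(1+\mu)}\|w\|_{H^1}.
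\]
Integration along vertical segments in charts gives $\|w\|\le C\|w\|_{L^2(\dist>\eps)}+C\eps\|\nabla w\|$. Also $\|\nabla w\|^2\le\mu^2\|w\|^2+\|Lw\|\|w\|$. The result follows for small $c$.
\end{proof}

We turn to low frequencies. For $F=(f,g)\in H$ put
\[
\mathcal G(\lambda)F=(\lambda-\A_d)^{-1}F-\big((\lambda+\T)^{-1}\PP f,0\big).
\]

\begin{lem}\label{low}
If $\lambda\ne0$ is small and $|\arg\lambda|\le3\pi/4$, then $\lambda-\A_d$ is invertible and $\|\mathcal G(\lambda)\|\le C|\lambda|^{-1/2}$.
\end{lem}

\begin{proof}
Let $(\lambda-\A_d)(u,r)=F$ and write $u=v+\nabla p$ with $v\in V$. The second equation, the two projections of the first, and Poincar\'e's inequality give
\begin{equation}\label{split}
\begin{gathered}
\|\nabla p\|\le C(\|g\|+|\lambda|\|r\|),\qquad(\lambda+\T)v=\PP(f-b\nabla p),\\
\|r\|\le C(\|f\|+\|bv\|+\|\nabla p\|).
\end{gathered}
\end{equation}
Write $\T=B^*B$ with $B=\sqrt b\,|_V$. In the sector we have $|\lambda+s|\ge c(|\lambda|+s)$ for $s\ge0$. By the spectral theorem, $B(\lambda+\T)^{-1}$ and $(\lambda+\T)^{-1}B^*$ have norm $O(|\lambda|^{-1/2})$, and $B(\lambda+\T)^{-1}B^*$ is uniformly bounded. Hence
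\[
\|r\|\le C\big(|\lambda|^{-1/2}\|f\|+\|\nabla p\|\big).
\]
For small $\lambda$ this yields $\|\nabla p\|\le C\|F\|$ and $\|r\|\le C|\lambda|^{-1/2}\|F\|$. Moreover $\|v-(\lambda+\T)^{-1}\PP f\|\le C|\lambda|^{-1/2}\|F\|$. This a priori bound excludes boundary points of the spectrum from the truncated sector. As the sector is connected and meets the resolvent set, it lies in the resolvent set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
By Lemma \ref{low} we may assume that $|\mu|\ge\mu_0$. We reduce to a spectral cluster, as in \cite{BM}. Let $(\A_d-i\mu)Z=F$ and $\eps=\|F\|+\|\sqrt b\,u\|$. Then
\[
\|\sqrt b\,u\|^2\le\|F\|\|Z\|,\qquad\|(\A+i\mu)Z\|\le C\eps.
\]
Let $Z_1=(u_1,r_1)$ be the spectral projection of $Z$, for $\A$, onto $\{|z+i\mu|\le\mu_0/2\}$. We have
\[
\|Z-Z_1\|+\|\nabla r_1+i\mu u_1\|\le C\eps,\qquad\|(\A^2+\mu^2)Z_1\|\le C|\mu|\eps.
\]
Take $\omega=\{b\ge c\}$ of positive measure. Then $\|\nabla r_1\|_{L^2(\omega)}+\|Lr_1\|\le C|\mu|\eps$, and Proposition \ref{helm} gives $\|Z\|\le Ce^{C|\mu|^K}\eps$. Hence $\|Z\|\le C'e^{C'|\mu|^K}\|F\|$. A spectral point on $i\R$ would be an approximate eigenvalue, so $i\mu$ is in the resolvent set.
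\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
We use Ingham's Fourier argument, in the spirit of \cite{CS}. Let $Y(t)$ be the difference to be estimated, extended by $0$ for $t<0$. Its Laplace transform is $\mathcal G(\lambda)Z^0$. On $(0,\infty)$, its derivatives of order at most $N$ are bounded by $C\|Z^0\|_N$.

Let $\psi\in C_c^\infty(-2,2)$ equal $1$ near $0$, and let $\Lambda\ge1$. By Lemma \ref{low} and dominated convergence,
\[
Y_\Lambda(t)=\frac1{2\pi}\int e^{i\mu t}\psi(\mu/\Lambda)\,\mathcal G(i\mu)Z^0\,d\mu
\]
is the convolution of $Y$ with $\Lambda\check\psi(\Lambda\,\cdot)$. This kernel has integral $1$ and vanishing higher moments. So Taylor's formula gives $\|Y(t)-Y_\Lambda(t)\|\le C\Lambda^{-N}\|Z^0\|_N$ for $t\ge1$.

Cauchy's estimate and Lemma \ref{low} give $\|\mathcal G'(i\mu)\|\le C|\mu|^{-3/2}$ near $0$. Away from $0$, Proposition \ref{res} bounds $\mathcal G$ and $\mathcal G'$ by $Ce^{C|\mu|^K}$. Integrating by parts on $|\mu|>1/t$, we get
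\[
\|Y_\Lambda(t)\|\le C\big(t^{-1/2}+t^{-1}e^{C\Lambda^K}\big)\|Z^0\|.
\]
For large $t$ choose $\Lambda=c(\ln t)^{1/K}$ with $c$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Each statement is equivalent to the closedness of the range of $\T$, which is the condition appearing in \cite{Wa}.

If the range is closed, $e^{-t\T}$ decays exponentially on $(\ker\T)^\perp$. Moreover \eqref{split} with $\lambda=0$ gives $\|Z\|\le C\|\A_dZ\|$ on $E^\perp$. Theorem \ref{decay}, applied to $Z^0-P_EZ^0$, gives (1) and hence (2). If the range is not closed, there are unit vectors $Z_j=(v_j,0)\perp E$ with $\A_dZ_j\to0$. Then $S(t)Z_j-Z_j\to0$ for each $t$, and (2) fails.

The range is closed if and only if $\|\sqrt b\,v\|\ge c\dist(v,\ker\T)$ on $V$. Let $\Omega_+=\{b>0\}$. This distance is at least $\|v\|_{L^2(\Omega_+)}$. Concentrating a divergence-free test field at a point of $\Omega_+$ which is a Lebesgue point of $b$ and of $1_{\Omega_+}$, we see that the inequality forces $b\ge c^2$ a.e.\ on $\Omega_+$. Given such a lower bound, the inequality says that $V+L^2(\Omega_0)^d$ is closed. A sum of two closed subspaces is closed exactly when the sum of their orthogonal complements is. So it says that $\nabla H^1(\Omega)+L^2(\Omega_+)^d$ is closed, which is the second condition in (3).
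\end{proof}

\section{A Lipschitz domain without logarithmic stability}\label{s5}

Grooves in a rigid wall carry surface waves \cite{BS}, whose rate of decay along the grooves depends on their shape. We shall raise this rate repeatedly while keeping the slopes of the wall bounded. At each stage the solution is handed over to a wave of another symmetry class. This handover is the idea of Pli\'s \cite{Pl} and Miller \cite{Mi}; see also \cite{KLP}. They vary the coefficients of the equation, whereas here only the boundary is free.

\subsection{Reduction to quasimodes}

Let $\alpha>0$ be small. In $\R^3$ write $|x|=e^{\alpha s}$, let $\alpha\rho$ be the angle with $e_3$, and let $\theta$ be the azimuth. For $h(s,\theta)\ge0$, even in $\theta$, put
\[
D=\{\rho<1+h(s,\theta)\},\qquad D^+=D\cap\{x_2>0\}.
\]
The boundary of $D^+$ consists of the \emph{wall} $\rho=1+h$ and the \emph{face} $x_2=0$.

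\begin{prop}\label{quasi}
There are $\alpha,a_0>0$ with the following property. For all $M,\eps>0$ there exist $\mu\ge M$, a smooth $h$, and a Lipschitz vector field $\xi$ on $\R^3$, with
\[
h+|\partial_sh|+|\nabla\xi|\le\eps,\qquad|\partial_\theta h|\le a_0,
\]
and a pair $(u,r)$ on $(\mathrm{Id}+\xi)D^+$, with $u\cdot n=0$, $\|r\|=1$ and
\[
\|\nabla r+i\mu u\|+\|\div u+i\mu r\|\le e^{-M\mu}.
\]
Moreover $h,\xi,u,r$ vanish outside a compact subset of $\{0<|x|<1\}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{cex}]
Choose $\varrho_j\to0$ inductively. Apply the proposition with $M=j/\varrho_j$ and dilate by $\varrho_j$, taking $\varrho_{j+1}$ so small that the resulting shells are disjoint. Let $h$ and $\xi$ be the sums of the dilated objects.

On the wall, $n$ is a positive multiple of $e_\rho-\partial_sh\,e_s-O(a_0)e_\theta$. For $\eps\ll\alpha$ this gives $n\cdot e_3\le-c\alpha/a_0$. So for $e=e_3+c'e_2$ with $c'>0$ small, $n\cdot e$ is uniformly negative on the wall and on the face. Thus $D^+$ is stable under translation by a fixed open cone, and is a Lipschitz epigraph. For $\eps$ small, so is $(\mathrm{Id}+\xi)D^+$. Let $\Omega$ be its intersection with $B_2$. Near $|x|=2$ it coincides with a convex set, so $\Omega$ is a Lipschitz domain.

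Integrating by parts shows that the pairs $(u_j,r_j)$, normalized by $\|r_j\|=1$, have $\|u_j\|\le2$ and that the mean of $r_j$ is negligible. For large $j$, $u_j$ vanishes on $\supp b$. After subtracting the means we have $Z_j\in\mathcal D(\A)$ and $\mu_j\to\infty$ with
\[
\|(\A_d-i\mu_j)Z_j\|\le C\mu_je^{-j\mu_j},\qquad\|Z_j\|_1\le C\mu_j.
\]
This proves the first assertion. At $t_j=e^{j\mu_j/2}$ we have $S(t_j)Z_j-e^{i\mu_jt_j}Z_j\to0$, so the pressure satisfies $\|r(t_j)\|\ln t_j\ge cj\|Z_j\|_1$. The uniform boundedness principle gives the second assertion. For $d>3$ take the product with $(0,1)^{d-3}$.
\end{proof}

The same quasimodes show that the Lebeau--Robbiano spectral inequality fails for the Neumann Laplacian of $\Omega$. The rest of the section proves Proposition \ref{quasi}.

\subsection{Grooved cones}

For a profile $\gamma(\theta)$, consider the Neumann Laplacian of $\Sigma_\gamma=\{\rho<1+\gamma(\theta)\}$ with the metric $d\rho^2+\alpha^{-2}\sin^2(\alpha\rho)\,d\theta^2$. Let $\mathcal S_n$ be the class of functions that are even in $\theta$ and change sign under $\theta\mapsto\theta+\pi/n$. If $\gamma$ is even and $\pi/n$-periodic, this class reduces the Laplacian.

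Let $m$ be a large even integer, and $k_j=2^{\lfloor j/2\rfloor}m$ for $j\ge0$. Put $\gamma_{-1}=(a_0/m)\cos^2(m\theta)$ and
\begin{align*}
\gamma_j&=(a_1/k_j)\sin^2(k_j\theta),&n_j&=k_j&&(j\ge0\text{ even}),\\
\gamma_j&=(a_2/k_j)\cos^2(2k_j\theta),&n_j&=k_j/2&&(j\ge1\text{ odd}).
\end{align*}
Both $\gamma_{j-1}$ and $\gamma_j$ are even and $\pi/n_j$-periodic. In the class $\mathcal S_{n_j}$, let $N_j^-$ be the number of eigenvalues of $\Sigma_{\gamma_{j-1}}$ not exceeding $(k_{j-1}/16)^2$. Let $N_j^+$ be the number of those of $\Sigma_{\gamma_j}$ not exceeding $(k_j/4)^2$.

\begin{lem}\label{spec}
There are constants $a_0\ge a_1\ge2a_2$ and $c_0,c_1\in(0,1)$ such that the following hold for $\alpha\le1$ and $m$ large.
\begin{enumerate}
\item $N_0^+=0$, and $N_j^->N_j^+$ for $j\ge1$.
\item If $\gamma$ is a convex combination of $\gamma_{j-1}$ and $\gamma_j$, the spectrum of $\Sigma_\gamma$ in $\mathcal S_{n_j}$ lies above $(c_1k_j)^2$ if $j\ge1$, and above $(c_0m)^2$ if $j=0$.
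\item The least eigenvalue $\lambda_*$ of $\Sigma_{\gamma_{-1}}$ in $\mathcal S_m$ is at most $(c_1m/1000)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j$ be even. In the cell $0<\theta<\pi/(2k_j)$ of $\Sigma_{\gamma_j}$, every arc $\rho=\mathrm{const}$ ends on the line $\theta=\pi/(2k_j)$, where functions of $\mathcal S_{n_j}$ vanish. Poincar\'e's inequality on these arcs gives $N_j^+=0$.

Let $j$ be odd, and cut $\Sigma_{\gamma_j}$ along $\rho=1-1/k_j$ with Neumann conditions. The inner disc has no spectrum below $n_j^2$ in $\mathcal S_{n_j}$. A cell of the outer layer is bi-Lipschitz equivalent to a square of side $1/k_j$, with constants depending only on $a_2$. Hence $N_j^+\le N(a_2)$.

For every $j\ge0$, the grooves of $\gamma_{j-1}$, that is, the components of $\Sigma_{\gamma_{j-1}}\cap\{\rho>1\}$, avoid the lines on which $\mathcal S_{n_j}$ vanishes. If a groove has depth $a/k$, take $p$ functions of $\rho$ with disjoint supports in the middle half of its depth, and extend them by symmetry. This gives $p$ eigenvalues below $C(pk/a)^2$, with $C$ absolute. Choose $a_2$ so large that $N_j^-\ge1$ for even $j\ge2$. Then choose $a_1$ so large that $N_j^->N(a_2)$ for odd $j$. This proves (1).

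The map $\rho\mapsto\rho/(1+\gamma)$ is bi-Lipschitz onto the disc and preserves $\mathcal S_{n_j}$. For $j\ge1$ its constants depend only on $a_1,a_2$. This gives (2). Finally choose $a_0$ so large that (3) holds.
\end{proof}

We now take, in this order, a large even integer $T$, a small $\alpha$ with $e^{\alpha T}\le2^{1/4}$, two large integers $J,J'$, and finally $m\to\infty$. From here on, \emph{$C$ and $c$ depend only on $a_0,a_1,a_2$}. Any factor $C(T,\alpha,J,J')m^p$ with $p$ fixed is at most $e^m$, and will be absorbed without comment.

Let $h=\gamma_{-1}$ for $-J'\le s\le0$, and $h=\gamma_j$ for $jT+1\le s\le(j+1)T$, $0\le j\le J$. On $[jT,jT+1]$ pass from $\gamma_{j-1}$ to $\gamma_j$ by convex combination, using a fixed smooth cutoff. Outside $[-J',(J+1)T]$, cut $h$ off over unit intervals. Then $h+|\partial_sh|\le C/m$ and $|\partial_\theta h|\le a_0$.

Put $D_i=D\cap\{i<s<i+1\}$. Let $k(i)=k_j$ for $jT\le i<(j+1)T$, and $k(i)=m$ for $i<0$. We write $X\lesssim Y$ for $X\le e^{Ck}Y$, where $k$ is the relevant $k_j$ or $k(i)$.

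Let $\mu^2$ be the least eigenvalue, in $\mathcal S_m$, of $D\cap\{-J'<s<T\}$, with the Neumann condition on the wall and the Dirichlet condition at the ends. Let $U_0$ be a real eigenfunction.

Where $h$ is independent of $s$, a Neumann solution of $LU=0$ can be expanded in eigenfunctions $\psi_\nu$ of the cross-section, with eigenvalues $\lambda_\nu$:
\begin{equation}\label{ode}
|x|^{1/2}U=\sum_\nu v_\nu(s)\psi_\nu,\qquad v_\nu''=(\lambda_\nu-q)v_\nu,\qquad q=\alpha^2\big(\mu^2e^{2\alpha s}-\tfrac14\big).
\end{equation}
Testing the minimality of $\mu$ with $v(s)=\sin(2\pi s)$ on $[-\frac12,0]$ and the mode $\lambda_*$ gives $q(-\frac12)\le\lambda_*+4\pi^2$. With Lemma \ref{spec} we deduce that $\mu\ge cm$ and
\begin{equation}\label{mu}
\alpha\mu e^{\alpha s}\le\frac{c_1k_j}{100}\quad(s\le(j+1)T),\qquad\lambda_*-q\ge c\alpha m^2\quad(s\le-1).
\end{equation}

Let $\Pi_i$ be the disc in the face centered at the point $x$ of the axis with $s=i+\frac12$, of radius $\alpha|x|/100$.

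\begin{lem}\label{slab}
Let $D_i^*$ be the part of $D$ where $i-6<s<i+7$. Let $w\in H^1(D_i^*)$ be even in $x_2$ and satisfy the Neumann condition on the wall. Let $\omega\subset\Pi_i$ fill at least half of $\Pi_i$. Then for $|i'-i|\le5$ and $\tau\ge Ck(i)$,
\[
\|w\|_{H^1(D_{i'})}\le e^{C\tau}\big(\|w\|_{L^2(\omega)}+\|Lw\|_{L^2(D_i^*)}\big)+e^{-\tau}\|w\|_{H^1(D_i^*)}.
\]
\end{lem}

\begin{proof}
Dilate by $(\alpha e^{\alpha i})^{-1}$. By \eqref{mu} the frequency becomes at most $k(i)$. The wall is now within $C/m$ of a smooth, nearly cylindrical surface of size one. In charts of a small fixed size it is a graph with Lipschitz constant $\ell=Ca_0$ and second derivatives $O(k(i))$. After dilating such a chart to unit size, its height is at most $\kappa_0/32$, and \eqref{flat} holds for $\tau\ge Ck(i)$. The last assertion of Corollary \ref{prop} therefore controls a fixed neighborhood of the wall by the interior. A bounded number of applications of Lemma \ref{int} controls the interior by $\omega$.
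\end{proof}

\subsection{An approximate solution}

For $1\le j\le J$ we define $U_j$ on $D\cap\{(j-1)T+1<s<(j+1)T\}$. By Lemma \ref{spec}(2) and \eqref{mu}, we have $\|\nabla U\|^2\ge4\mu^2\|U\|^2$ there for $U\in\mathcal S_{n_j}$. So we can solve $LU_j=0$ in this class, with the Neumann condition on the wall, zero data at the right end, and data at the left end in the span of the $N_j^-$ lowest modes. Since $N_j^->N_j^+$, we can choose nonzero real data such that $v_\nu(jT+1)=0$ for the $N_j^+$ lowest modes of $\Sigma_{\gamma_j}$. By \eqref{ode}, these modes then vanish for all $s\ge jT+1$.

Put $W_j(i)=\|U_j\|_{L^2(D_i)}$ for $0\le j\le J$.

\begin{lem}\label{rates}
For $i\le i'$ in the range of $U_j$:
\begin{enumerate}
\item $W_j(i')\lesssim e^{-k_j(i'-i)/5}W_j(i)$ if $i>jT$;
\item $W_j(i)\lesssim e^{k_{j-1}(i'-i)/10}W_j(i')$ if $j\ge1$ and $i'<jT$;
\item $W_j(i')\lesssim W_j(i)$ if $j\ge1$;
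\item $W_0(i)\lesssim e^{-c\sqrt\alpha\,m(i'-i)}W_0(i')$ if $i'<0$;
\item $W_j(i)\lesssim W_j(i\pm1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two elementary facts about \eqref{ode}.
\begin{itemize}
\item[(A)] If $|\lambda_\nu-q|\le\Lambda^2$ with $\Lambda\ge1$, the norms of $v_\nu$ in $L^2(i,i+1)$ and $L^2(i',i'+1)$ differ by a factor at most $C\Lambda^2e^{\Lambda(|i-i'|+1)}$.
\item[(B)] If $v_\nu$ vanishes at an end and $\lambda_\nu-q\ge\Lambda^2$, then $e^{-\Lambda\varrho}|v_\nu|$ is a nondecreasing function of the distance $\varrho$ to that end.
\end{itemize}
By \eqref{mu}, (B) gives (1). It also gives (4) for $i'\le-2$; for the step from $-2$ to $-1$, use (A) if $\lambda_\nu\le m^2$ and (B) otherwise. For (2), apply (A) to the $N_j^-$ lowest modes and (B) to the others. For (3), let $\chi(s)$ rise from $0$ to $1$ across $D_i$. Then
\[
3\mu^2\|\chi U_j\|^2\le\|\nabla(\chi U_j)\|^2-\mu^2\|\chi U_j\|^2=\|U_j\nabla\chi\|^2.
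\]

It remains to prove (5). By (1), (2) and (4), for $|i-jT|\le11$ we have
\[
W_j(i)\lesssim\max_{|i'-jT|\le1}W_j(i').
\]
Lemma \ref{slab} with $\omega=\Pi_i$ and local elliptic estimates give the reverse inequality for $|i-jT|\le4$. So (5) holds near $jT$. To the left of $jT$, for $j\ge1$, it follows from (2) and (3).

Consider the right side, and let $i_0=jT+2$. Since $W_j(i_0-1)\lesssim W_j(i_0)$, (B) shows that for $\Lambda=Ck_j$ the modes $\lambda_\nu\le\Lambda^2$ carry at least half of the norm at $i_0$. By (A), they decay afterwards at rate at most $2\Lambda$. By (B), the modes $\lambda_\nu>36\Lambda^2$ decay at rate at least $3\Lambda$. So for every $i\ge i_0$, $W_j(i)$ is $\lesssim$ the contribution of the modes $\lambda_\nu\le36\Lambda^2$. Applying (A) to these gives $W_j(i)\lesssim W_j(i+1)$, and (1) gives the other inequality. The left side for $j=0$ is treated in the same way.
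\end{proof}

Normalize $W_0(0)=e^{-Tm}$, and then successively $W_{j+1}(i_j)=W_j(i_j)$ at $i_j=jT+T/2$. Define
\[
U=\sum_{j=0}^J\chi_j(s)U_j,\qquad\Phi_i=-\ln\|U\|_{L^2(D_i)}.
\]
Here $\chi_j$ rises from $0$ to $1$ across $D_{(j-1)T+3}$ if $j\ge1$, and returns to $0$ across $D_{(j+1)T-3}$ if $j<J$. The wall is conical in these slabs, so $U$ satisfies the Neumann condition exactly.

\begin{lem}\label{appr}
There is $\sigma\in(0,1)$, depending only on $a_0,a_1,a_2$, such that for $T$ large and $-J'<i\le JT+T/2$,
\[
|\Phi_{i+1}-\Phi_i|\le Ck(i),\qquad\Phi_i\ge cTk(i),\qquad\Phi_i\ge c\sqrt\alpha\,m|i|\quad(i<0),
\]
\[
\|U\|_{C^3(D_i)}\lesssim e^{-\Phi_i},\qquad\|LU\|_{C^0(D_i)}\le e^{-(1+2\sigma)\Phi_i}.
\]
\end{lem}

\begin{proof}
Under the rotation by $\pi/\min(n_j,n_{j+1})$, one of $U_j,U_{j+1}$ is invariant and the other changes sign. So they are orthogonal on each cross-section. By Lemma \ref{rates}(1),(2), for $jT<i<(j+1)T$,
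\begin{equation}\label{cross}
\begin{aligned}
W_{j+1}(i)&\lesssim e^{-k_j(i_j-i)/10}W_j(i)&&(i\le i_j),\\
W_j(i)&\lesssim e^{-k_j(i-i_j)/10}W_{j+1}(i)&&(i\ge i_j).
\end{aligned}
\end{equation}
Thus $e^{-\Phi_i}$ is comparable to $\max_jW_j(i)$, up to a factor $e^{Ck(i)}$. Lemma \ref{rates}(5) gives the first estimate, and elliptic regularity gives the $C^3$ bound. Next, (1), (3) and (5) give
\[
W_{j+1}((j+1)T)\lesssim e^{-k_jT/10}W_j(jT),
\]
and $e^{-\Phi_i}\lesssim W_j(jT)$ for $jT\le i<(j+1)T$. Together with (4), this gives the lower bounds on $\Phi_i$.

The function $LU$ is supported in the slabs where a cutoff varies. By \eqref{cross} it is at most $e^{-\Phi_i-Tk(i)/30}$ there. Summing the first estimate from $\Phi_0=Tm$ gives $\Phi_i\le CTk(i)$ for $i\ge0$, and the last bound follows.
\end{proof}

\subsection{Correction of the boundary}

We remove the error $LU$ by a very small deformation of $D^+$. Let $s_-=-J'+2$, $s_+=JT+T/2$, and $D'=D^+\cap\{s_-<s<s_+\}$. Let $\Phi(s)$ be the piecewise linear interpolation of the $\Phi_i$, and set $\delta=1/T$, $\eta=\sigma/4$. By Lemma \ref{appr},
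\[
k(i)+|\Phi_{i+1}-\Phi_i|\le C\delta\Phi_i.
\]
We say that a quantity \emph{has order} $a$ if its norm on each slab $D_i$ under consideration is at most $e^{(a+C\delta)\Phi_i}$. For example, $U$ has order $-1$ in $C^3$. As $\sigma$ and $C$ do not depend on $T$, we can fix $T$ so that all the losses $C\delta$ below are small compared with $\eta$.

Let $H_*$ be the space of real $\phi\in H^1(D')$ which vanish for $s<s_-+10$ and for $s>s_+-10$, with norm $\|e^{-(1+\sigma)\Phi}\phi\|_{H^1}$. Let $\mathcal X$ be the space of real pairs $(v,\xi)$, where $v\in H^1(D')$ and $\xi$ is a Lipschitz field on $\R^3$ supported in $\{s_-+1\le s\le s_+-1\}$, with norm
\[
\max\big(\|e^{(1+\sigma-\eta)\Phi}v\|_{H^1},\ \|e^{(\sigma-\eta)\Phi}\xi\|_{W^{1,\infty}}\big).
\]
The Neumann problem on $(\mathrm{Id}+\xi)D'$ pulls back to the form
\[
\mathfrak a_\xi(w,\phi)=\int_{D'}\big(A\nabla w\cdot A\nabla\phi-\mu^2w\phi\big)\det(\mathrm{Id}+\nabla\xi),\qquad A=(\mathrm{Id}+\nabla\xi)^{-\mathsf T}.
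\]
We want a zero of $\mathcal F(v,\xi)=\mathfrak a_\xi(U+v,\cdot)\in H_*'$. The differential of $\mathcal F$ at $0$ is $\mathcal L(v,\xi)=\mathfrak a_0(v,\cdot)+\mathfrak b(\xi,\cdot)$, where
\[
\mathfrak b(\xi,\phi)=\int_{D'}(\nabla U\cdot\nabla\phi-\mu^2U\phi)\div\xi-(\nabla\xi+\nabla\xi^{\mathsf T})\nabla U\cdot\nabla\phi.
\]

\begin{lem}\label{obs}
For every unit vector $\phi\in H_*$ there is $(v,\xi)$ in the unit ball of $\mathcal X$ with $\mathcal L(v,\xi)(\phi)\ge1$.
\end{lem}

\begin{proof}
Suppose not. Then $\phi$ has order $1+\sigma$ in $H^1$, and $L\phi:=-\mathfrak a_0(\cdot,\phi)$ has order $1+\sigma-\eta$ in $H^1(D')'$. Moreover $|\mathfrak b(\xi,\phi)|\le\|(0,\xi)\|_{\mathcal X}$ for all $\xi$.

\emph{Step 1: smoothing.} Let $R=(m^4-\Delta_N)^{-1}$ on $D'$, with $\Delta_N$ the Neumann Laplacian. Put $\mathcal K=(m^4+\mu^2)R$ and $\tilde\phi=\mathcal K^4\phi$. Since $|\nabla\Phi|\ll m^2$, the energy estimate shows that $R$ maps $H^1(D')'$ to $H^1(D')$ with the weights $e^{a\Phi}$, $|a|\le3$, and with norm polynomial in $m$. We have $\phi-\mathcal K\phi=-RL\phi$ and $L\tilde\phi=\mathcal K^4L\phi$. Reflect evenly across the face and use elliptic regularity, whose constants are polynomial in $m$. For $s_-+1\le s\le s_+-1$ we find that
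\begin{itemize}
\item $\phi-\tilde\phi$ has order $1+\sigma-\eta$ in $H^1$;
\item $L\tilde\phi$ has order $1+\sigma-\eta$ in $C^0$;
\item $\tilde\phi$ has order $1+\sigma$ in $C^2$, and $\partial_n\tilde\phi=0$.
\end{itemize}

\emph{Step 2: what the deformation observes.} The function
\[
\Theta=\nabla U\cdot\nabla\tilde\phi-\mu^2U\tilde\phi
\]
has order $\sigma$ in $C^1$. Since $U$ and $\tilde\phi$ satisfy the Neumann condition, Rellich's identity reads
\[
\mathfrak b(\xi,\tilde\phi)=\int_{\partial D'}(\xi\cdot n)\Theta+\int_{D'}(LU)\,\xi\cdot\nabla\tilde\phi+(L\tilde\phi)\,\xi\cdot\nabla U.
\]
Let $\Pi$ be the part of the closed face where $s_-+3\le s\le s_+-3$. Near a point of $\Pi$ in the slab $i$, take
\[
\xi=(\varrho-|x-y|)_+e_2,\qquad\varrho=e^{-\eta\Phi_i/4},
\]
with $y$ in the face and $B_\varrho(y)\subset D$. We can choose $y$ within $O(\varrho)$ of the given point. By Step 1, both volume terms and $\mathfrak b(\xi,\tilde\phi)$ have order $\sigma-\eta$. So does the boundary term. Dividing by $\varrho^3$ and using the $C^1$ bound, we see that $\Theta$ has order $\sigma-\eta/4$ in $C^0(\Pi)$.

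\emph{Step 3: a maximum principle.} Let $p=1+\sigma-\eta/8$. We claim that
\begin{equation}\label{mp}
|U|^p|\tilde\phi|\le1\quad\text{on }\Pi.
\end{equation}
Consider a point where the left side attains a positive maximum on $\Pi$. Suppose first that $s=s_\pm\mp3$ there. Then $\phi$ vanishes nearby, so $\tilde\phi$ has order $1+\sigma-\eta$ in $H^1$, and in $C^0$ by its equation. The maximum thus has order $-7\eta/8$.

Otherwise the full gradient of $|U|^p|\tilde\phi|$ vanishes at the point. Indeed, the derivative normal to the face is zero. If the point is also on the wall, the derivative normal to the wall is zero by the Neumann condition, and the derivative along the edge is zero by maximality. So $\nabla\tilde\phi/\tilde\phi=-p\nabla U/U$, and
\[
\Theta=-\big(p|\nabla U|^2/U^2+\mu^2\big)U\tilde\phi.
\]
Hence $|U\tilde\phi|\le|\Theta|$. The maximum is at most $|U|^{p-1}|\Theta|$, which has order $-\eta/8$. This proves \eqref{mp}.

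\emph{Step 4: propagation.} Let $D_i$ be a slab on which $\phi$ is not identically zero. For a suitable $C_2$, we have $|U|\ge e^{-(1+C_2\delta)\Phi_i}$ on at least half of $\Pi_i$. Otherwise Lemma \ref{slab}, with $\tau=C_1\delta\Phi_i$ and $1\ll C_1\ll C_2$, together with Lemma \ref{appr}, would give $\|U\|_{L^2(D_i)}<e^{-\Phi_i}$.

By \eqref{mp}, $\tilde\phi$ has order $1+\sigma-\eta/8$ on that half. Apply Lemma \ref{slab} to $\tilde\phi$ with $\tau=c\eta\Phi_i$ and $c$ small. It shows that $\tilde\phi$, and therefore $\phi$, has order $1+\sigma-c'\eta$ in $H^1(D_i)$. As $\Phi_i\ge cm$, the norm of $\phi$ in $H_*$ is less than $1$ for large $m$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quasi}]
By Lemma \ref{obs} and the Hahn--Banach theorem, the closure of the image under $\mathcal L$ of the unit ball of $\mathcal X$ contains the unit ball of $H_*'$. As in the proof of the open mapping theorem, every $f\in H_*'$ then has a preimage of norm at most $2\|f\|$.

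By Lemma \ref{appr}, $\|\mathcal F(0)\|\le\frac14$. The nonlinear terms of $\mathcal F$ are of the types $\nabla\xi\cdot v\cdot\phi$ and $(\nabla\xi)^2\cdot U\cdot\phi$, with at most one derivative on each of $v,U,\phi$. On the unit balls both have order $-\sigma+2\eta=-\sigma/2$, and the same count applies to differences. So $\mathcal F-\mathcal L$ has Lipschitz constant at most $\frac18$ on the unit ball, for $m$ large.

We now use Graves' iteration \cite{Gr}. Put $x_0=0$ and $x_{j+1}=x_j+y_j$, where $\mathcal Ly_j=-\mathcal F(x_j)$ and $\|y_j\|\le2\|\mathcal F(x_j)\|$. Then $\|\mathcal F(x_{j+1})\|\le\frac14\|\mathcal F(x_j)\|$. The sequence converges to a zero $(v,\xi)$ of $\mathcal F$ in the unit ball. In particular $\|\nabla\xi\|_\infty\to0$ as $m\to\infty$, and $v$ has order $-1-\sigma+\eta$ in $H^1$.

The function $w=(U+v)\circ(\mathrm{Id}+\xi)^{-1}$ solves $Lw=0$, $\partial_nw=0$ weakly on the image of $D^+\cap\{s_-+10<s<s_+-10\}$. Let $\chi$ be the transport by $\mathrm{Id}+\xi$ of a cutoff in $s$ which equals $1$ on $[s_-+12,s_+-12]$ and is supported in $[s_-+11,s_+-11]$. Put $r=\chi w$ and $u=i\mu^{-1}\chi\nabla w$. Then $u\cdot n=0$ and
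\[
\nabla r+i\mu u=w\nabla\chi,\qquad\div u+i\mu r=i\mu^{-1}\nabla\chi\cdot\nabla w.
\]
Since $\Phi_0=Tm$, we have $\|r\|\ge e^{-2Tm}$. Given $J$, choose $J'$ so that $\sqrt\alpha\,J'\ge T2^{J/2}$. By Lemma \ref{appr}, both right sides then have norm at most $\exp(-cT2^{J/2}m)$.

Finally dilate by $e^{-\alpha((J+1)T+2)}$, so that everything is supported in the unit ball. By \eqref{mu}, the new frequency is at most $C\alpha^{-1}2^{J/4}m$, and it tends to infinity with $m$. The relative error is at most $\exp(-cT2^{J/2}m+3Tm)$. The constants $T$ and $\alpha$ are fixed. Taking $J$ large in terms of $M$, and then $m$ large, completes the proof.
\end{proof}

\end{document}
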